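\documentclass[reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm2}{Theorem}
\newtheorem{conj2}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn2}{Definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\HH}{\mathrm{H}}
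\newcommand{\CH}{\mathrm{CH}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\NH}{\mathrm{N}_H}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[The generalized Bloch conjecture for abelian varieties]{Weil classes, spin representations, and the generalized Hodge and Bloch conjectures for abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the two theorems of Vial on the generalized Bloch conjecture for complex abelian varieties. For correspondences that are polynomials in symmetric divisors, we treat arbitrary products of abelian varieties of type I, of type II and of CM type, and of Prym varieties of type III or of nearly balanced type IV attached to any finite group. For factors of the last two types, the exact obstruction is the algebraicity of Weil classes. For arbitrary correspondences, we prove the conjecture on all powers of very general Kuga--Satake varieties of rank $5$ modulo $8$, without deciding the Hodge conjecture for them. Finally, we show that the finite-dimensionality conjecture of Kimura and O'Sullivan implies the Hodge conjecture for abelian varieties, and so would remove the above obstruction.
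\end{abstract}

\maketitle

\section*{Introduction}

Varieties are defined over $\C$, and Chow groups are tensored with $\Q$. We write $\NH^n\HH^*(X,\Q)$ for the largest Hodge sub-structure all of whose types $(p,q)$ satisfy $p,q\geq n$. We study the generalized Bloch conjecture in the form given to it by Vial \cite{vial}.

\begin{conj2}\label{conj}
Let $X$ be smooth and projective of dimension $d$, and let $\gamma\in\CH^d(X\times X)$ satisfy $\gamma^*\HH^*(X,\Q)\subseteq\NH^n\HH^*(X,\Q)$. Then $\gamma_*$ is nilpotent on $\CH_r(X)$ for every $r<n$.
\end{conj2}

Vial considered two kinds of correspondences on abelian varieties: polynomials in symmetric divisors, and cycles that extend over the moduli space of polarized abelian varieties. Theorems~\ref{T1} and~\ref{T3} extend his results on the first and on the second kind, respectively.

\subsection{Lefschetz sub-representations}
Let $\R^*(A)\subseteq\CH^*(A)$ be the algebra generated by the symmetric divisors of an abelian variety $A$. We say that $A$ has \emph{property} (B) if, for every abelian variety $A'$, every homogeneous $\gamma\in\R^*(A\times A')$ and every $n$,
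\[
\gamma^*\HH^*(A',\Q)\subseteq\NH^n\HH^*(A,\Q)\quad\Longrightarrow\quad\gamma_*\CH_r(A)=0\ \text{ for all } r<n.
\]
In \cite[Thm.~3.14]{vial}, this property is stated when the simple factors of $A$ have type I, II or III, apart from one CM surface or three CM elliptic curves. The proof has a gap in type III; see Remark~\ref{rmk:III}. It therefore covers no factor of type III, and no factor of type IV of dimension $>2$.

\begin{defn2}
Let $X$ be a simple abelian variety, let $E$ be a maximal subfield of $\End^0(X)$, and put $m=\dim_E\HH^1(X,\Q)$.
\begin{enumerate}[(i)]
\item If $X$ has type IV, we call it \emph{nearly balanced} if each embedding of $E$ occurs in $\HH^{1,0}(X)$ with multiplicity $\lfloor m/2\rfloor$ or $\lceil m/2\rceil$.
\item We call $X$ a \emph{Galois Prym variety} if there are a finite group $G$ acting on a smooth projective curve $\widetilde C$ and a primitive central idempotent $e\in\Q[G]$ such that $e\Jac(\widetilde C)$ is isogenous to a power of $X$ and has endomorphism algebra $\Q[G]e$.
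\end{enumerate}
\end{defn2}

\begin{thm2}\label{T1}
Let $A$ be an abelian variety, each simple factor of which is one of the following:
\begin{enumerate}[\rm(a)]
\item of type I or II;
\item of CM type;
\item a Galois Prym variety, either of type III or nearly balanced of type IV;
\item a fourfold of type III, or a variety whose endomorphism algebra is an imaginary quadratic field acting with multiplicities $(2,1)$, $(2,2)$ or $(3,2)$.
\end{enumerate}
Then $A$ has property {\rm(B)}, and the sub-representations of the Lefschetz group in $\HH^*(A,\Q)$ satisfy the strong generalized Hodge conjecture.
\end{thm2}

No assumption is made on the Hodge group of $A$. In (c), the group and the ramification are arbitrary, and the signature condition is automatic for free actions. The theorem is deduced from a criterion, which involves a space $W_X$ of Weil classes defined in \S\ref{s:weil}.

\begin{thm2}[Theorem~\ref{thm:crit}]\label{T2}
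Suppose that the simple factors of type IV of $A$ are nearly balanced. If $W_X$ is algebraic for each simple factor $X$ of type III or IV, then $A\times B$ has property {\rm(B)} for every CM abelian variety $B$. The converse holds as well.
\end{thm2}

We use two recent results, available as preprints. The first is the Hodge conjecture for CM abelian varieties \cite{oai1}; see also \cite{milne26}. It already gives the case where $A$ is of CM type, and it is needed in Theorem~\ref{T1} only for factors of type IV with $m$ odd and for ramified covers. The second is Markman's theorem \cite{markman}, which enters only in (d).

The passage from cohomology to Chow groups is that of Vial. Twisting by determinants to lower the weight is an idea of Abdulali \cite{abd97,abd12}, who applied it to general members of PEL families. Weil classes on Prym varieties of cyclic or abelian covers are treated in \cite{schoen,pz,oai2}, and on quaternionic Prym varieties in \cite{gv}. We combine Schoen's method with Brauer induction, as in the theory of local constants \cite{deligne}.

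\subsection{Arbitrary and generically defined correspondences}
Our second result puts no restriction on the correspondence.

\begin{thm2}[Theorem~\ref{thm:spin} and Corollary~\ref{cor:gen}]\label{T3}
Suppose that the Hodge group of $A$ acts on each irreducible summand of $\HH^1(A,\C)$ either as the full symplectic group, or as $\Spin_s$ in its spin representation with $s\equiv5\pmod 8$. Then Conjecture~\ref{conj} holds for all correspondences on all powers of $A$. It also holds for generically defined correspondences on every member of a family whose very general member is of this kind.
\end{thm2}

The universal polarized abelian variety gives back \cite[Thm.~1]{vial}. More generally, when only symplectic groups occur, the statement follows from Hazama \cite{hazama} and Kimura \cite{kimura}. The new cases include the Kuga--Satake varieties of very general Hodge structures of K3 type of rank $13,21,29,\dots$; rank $21$ is that of a very general polarized K3 surface. Their powers carry Hodge classes that are not polynomials in divisors. We show that either all Hodge classes are algebraic or only the polynomials in divisors are, and that Conjecture~\ref{conj} holds in both cases.

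\subsection{Applications, and what remains}
In \S\ref{s:zero} we obtain vanishing results for Pontryagin products of zero-cycles.

We do not prove property (B) for all abelian varieties. By Theorem~\ref{T2}, that would imply the algebraicity of Weil classes in all dimensions. We do show that this obstruction disappears under a conjecture that does not mention Hodge classes.

\begin{thm2}[Theorem~\ref{thm:kimura}]\label{T4}
If all Chow motives over $\C$ are finite-dimensional, then the Hodge conjecture holds for all abelian varieties. In particular, property {\rm(B)} then holds whenever the factors of type IV are nearly balanced.
\end{thm2}

Our methods do not give property (B) for the other signatures in type IV.

\section{Preliminaries}

\subsection{Motives of abelian type}
Chow motives are contravariant, with $\h(\PP^1)=\one\oplus\one(-1)$, and have coefficients in $\Q$ or in $\Qb\subset\C$. A motive is \emph{effective} if it is a summand of $\h(Y)$ for a smooth projective, possibly disconnected, variety $Y$. It is \emph{of abelian type} (resp.\ \emph{of CM type}) if it is a summand of a sum of Tate twists of motives of abelian varieties (resp.\ of CM abelian varieties). We write $L(A)$ for the Lefschetz group of $A$, that is, the centralizer of $\End^0(A)$ in the symplectic group of a polarization. We rely on the following facts.

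\begin{enumerate}[(F1)]
\item On motives of abelian type, homological and numerical equivalence agree, and the quotient category is semisimple Tannakian \cite{lieberman,jannsen}.
\item Numerically trivial endomorphisms of a finite-dimensional motive are nilpotent, and motives of abelian type are finite-dimensional \cite{kimura}. Hence idempotents, isomorphisms and split injections between such motives lift from numerical to rational equivalence.
\item Each algebraic cohomology class on an abelian variety has a unique symmetrically distinguished lift. These lifts are stable under composition of correspondences and include the elements of $\R^*$ \cite{os}.
\item The $L(A)$-invariants in $\HH^*(A^k,\Q)$ are the classes of the elements of $\R^*(A^k)$ \cite{milne99}.
\item Hodge classes on CM abelian varieties are algebraic \cite{oai1}.
\end{enumerate}

Except in \S\ref{s:kimura}, Schur functors of motives are named after their effect on cohomology, viewed as an ordinary vector space. Thus $\det V$ has rank one for every summand $V$ of $\h^1(A)$.

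\subsection{Sharp motives}
Let $M\neq0$ be a motive with coefficients in $\Qb$. An automorphism $\tau$ of $\Qb$ acts on the coefficients and gives a motive $M^\tau$. Put
\[
q(M)=\min\{q:\HH^{p,q}(M)\neq0\text{ for some }p\},\qquad \nu(M)=\min_\tau q(M^\tau).
\]

\begin{defn}
The motive $M$ is \emph{sharp} if $M(\nu(M))$ is effective. It is \emph{uniform} if it is sharp and $q(M^\tau)$ does not depend on $\tau$.
\end{defn}

Both properties are invariant under Tate twists.

\begin{lem}\label{lem:sharp}
\begin{enumerate}[\rm(a)]
\item If $M$ is uniform and $N$ is sharp (resp.\ uniform), then $M\otimes N$ is sharp (resp.\ uniform).
\item A motive of CM type and of rank one is sharp.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $q((M\otimes N)^\tau)=\nu(M)+q(N^\tau)$, and tensor products of effective motives are effective.

(b) Let $M$ be such a motive. Restriction of coefficients from a number field gives a motive $M_0$ of CM type with coefficients in $\Q$, such that $(M_0)_{\Qb}$ is a sum of conjugates of $M$, including $M$. The CM Hodge structure $\HH(M_0)(\nu(M))$ is effective. By \cite{abd05}, every effective Hodge structure of CM type embeds in the cohomology of a CM abelian variety $B$. By (F5), (F1) and (F2), $M_0(\nu(M))$ is then a summand of $\h(B)$.
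\end{proof}

\subsection{From sharpness to Chow groups}
Let $A$ have dimension $g$. Following \cite{vial}, a Hodge sub-structure $H\subseteq\NH^n\HH^*(A,\Q)$ satisfies the \emph{strong generalized Hodge conjecture} if there is a cycle $\pi\in\CH^g(A\times A)$, supported on $Z\times A$ with $Z$ of codimension $\geq n$, such that $\pi^*$ is a projector with image $H$.

\begin{prop}\label{prop:bloch}
Let $\gamma$ be a homogeneous cycle on a product $A\times A'$ of abelian varieties, and suppose that $H=\gamma^*\HH^*(A',\Q)$ lies in $\NH^n\HH^*(A,\Q)$. Let $M$ be a summand of $\h(A)$ with cohomology $H$, and assume that $M_{\Qb}$ is a sum of sharp motives. Then $H$ satisfies the strong generalized Hodge conjecture, and
\begin{equation}\label{eq:dec}
\gamma=\gamma'+\epsilon,
\end{equation}
where $\gamma'$ is supported on $Z\times A'$ with $Z$ of codimension $\geq n$, and $\epsilon$ is homologically trivial. If $\gamma$ is symmetrically distinguished, one can take $\epsilon=0$.
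\end{prop}

\begin{proof}
By (F1)--(F3), $M$ exists, is unique up to isomorphism, and can be defined by a symmetrically distinguished idempotent $e$. The conjugates of a sharp summand $N$ of $M_{\Qb}$ are again summands of $M_{\Qb}$, so $\nu(N)\geq n$. Hence $M_{\Qb}(n)$ is effective, and $e$ factors through some $\h(Y)(-n)$ with coefficients in $\Qb$.

Expand the two factors as linear combinations of rational cycles, and apply a $\Q$-linear retraction $\Qb\to\Q$. After replacing $Y$ by a disjoint union of copies of itself, we get $e=\beta\circ\alpha$ with rational coefficients, where $\beta\in\CH_{g-n}(Y\times A)$. Let $Z$ be the image in $A$ of the support of $\beta$. Then $\pi={}^te$ is supported on $Z\times A$, and $\pi^*$ projects onto $H$.

Take $\gamma'=\gamma\circ\pi$. It has the same cohomology class as $\gamma$. If $\gamma$ is symmetrically distinguished, then $\gamma'=\gamma$ by (F3).
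\end{proof}

By the moving lemma, $\gamma'$ acts as zero on $\CH_r(A)$ for $r<n$. On these groups $\gamma_*$ is therefore zero if $\epsilon=0$. If $\gamma\in\CH^g(A\times A)$, it is nilpotent on them by (F2).

\section{Lefschetz representations}

\subsection{The Lefschetz group and Weil classes}\label{s:weil}
Let $X$ be simple, with $E$ and $m$ as in the introduction. The action of $E$ gives
\[
\h^1(X)_{\Qb}=\bigoplus_{\sigma:E\to\Qb}V_\sigma,\qquad \operatorname{rk}V_\sigma=m,\qquad V_\sigma^\tau=V_{\tau\sigma}.
\]
By \cite{murty,milne99}, $L(X)_{\Qb}$ is a product of classical groups, one for each embedding of the maximal totally real subfield of the center of $\End^0(X)$. Each factor has some $\HH(V_\sigma)$ as its standard representation. The factors are $\Sp_m$ in types I and II, $\mathrm{O}_m$ in type III, and $\GL_m$ in type IV. In the first three types, the invariant form comes from a perfect pairing $V_\sigma\otimes V_\sigma\to\one(-1)$. Hence $m$ is even and $\HH^{1,0}(V_\sigma)$ is isotropic of dimension $m/2$. For a general $A$, the group $L(A)$ is the product of the $L(X)$ over the simple factors $X$ of $A$, taken up to isogeny.

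Suppose that $X$ is of type III, or nearly balanced of type IV. If $m$ is even, set $X'=0$ and $U_\sigma=\one$. If $m$ is odd, let $K$ be the center of $\End^0(X)$. The number $\dim\HH^{1,0}(V_\sigma)$ depends only on $\sigma|_K$, and its values at conjugate embeddings add up to $m$. So there is an abelian variety $X'$ with CM by $K$ such that the $\sigma|_K$-part $U_\sigma$ of $\h^1(X')_{\Qb}$ has type $(0,1)$ exactly when $\dim\HH^{1,0}(V_\sigma)>m/2$.

In both cases, the subspace
\[
\bigoplus_\sigma\HH(\det V_\sigma\otimes U_\sigma)\subseteq\HH^{2\lceil m/2\rceil}(X\times X',\Qb)
\]
is defined over $\Q$. Its rational points form a space $W_X$ of Hodge classes, the \emph{Weil classes} of $X$. It is stable under $L(X\times X')$.

\begin{lem}\label{lem:det}
The space $W_X$ is algebraic if and only if the motives $\det V_\sigma$ are of CM type. For $m$ even, it is algebraic if and only if they are Tate motives.
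\end{lem}

\begin{proof}
By (F1) and (F2), $W_X$ is algebraic exactly when each of the rank one motives $\det V_\sigma\otimes U_\sigma$ is a Tate motive. This gives the second assertion, and the direct implication in the first. The remaining implication is (F5).
\end{proof}

\subsection{Weyl's construction}

\begin{lem}\label{lem:weyl}
Let $V$ be a summand of rank $m$ of $\h^1(A)_{\Qb}$, and put $p=\lfloor m/2\rfloor$. Let $\mathsf G$ be one of the following groups:
\begin{enumerate}[\rm(a)]
\item the isometry group of a perfect pairing $V\otimes V\to\one(-1)$ that is alternating or symmetric on $\HH(V)$;
\item $\GL(\HH(V))$, provided that $p\leq\dim\HH^{1,0}(V^\tau)\leq m-p$ for all $\tau$.
\end{enumerate}
Then every irreducible representation of $\mathsf G$ is isomorphic to $\HH(W\otimes(\det V)^{\otimes c})$, where $c\in\Z$ and $W$ is a uniform summand of a tensor product of copies of $V$ and $V^\vee(-1)$. One can take $c=0$ in the symplectic case, and $c\in\{0,1\}$ in the orthogonal case.
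\end{lem}

\begin{proof}
(a) For a partition $\lambda$ with at most $p$ rows, let $W_\lambda$ be the common kernel of all contractions on $\mathbb S_\lambda V\subseteq V^{\otimes|\lambda|}$. This motive is defined by (F1) and (F2), it is effective, and its formation commutes with $\tau$. The irreducible representations of $\Sp_m$ are the $\HH(W_\lambda)$. Those of $\mathrm O_m$ are the $\HH(W_\lambda)$ and their twists by the determinant \cite[\S\S17.3, 19.5]{fh}. The space $\HH^{1,0}(V^\tau)$ is isotropic of dimension $p$, so
\[
0\neq\mathbb S_\lambda\HH^{1,0}(V^\tau)\subseteq\HH^{|\lambda|,0}(W_\lambda^\tau).
\]
Thus $q(W_\lambda^\tau)=0$ for all $\tau$, and $W_\lambda$ is uniform.

(b) Let $\lambda_1\geq\dots\geq\lambda_m$ be the highest weight, and take $c=\lambda_{p+1}$. The positive and negative entries of $(\lambda_i-c)_i$ define partitions $\alpha$ and $\beta$ with at most $p$ rows each. The motive $V'=V^\vee(-1)$ is also a summand of $\h^1(A)_{\Qb}$. Let $W$ be the common kernel, on $\mathbb S_\alpha V\otimes\mathbb S_\beta V'$, of the contractions between $V$ and $V'$. Its cohomology is irreducible of highest weight $(\lambda_i-c)_i$ \cite{koike}.

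The spaces $\HH^{1,0}(V^\tau)$ and $\HH^{1,0}(V'^\tau)$ pair to zero, and both have dimension $\geq p$. Hence the cohomology of $W^\tau$ contains the non-zero space $\mathbb S_\alpha\HH^{1,0}(V^\tau)\otimes\mathbb S_\beta\HH^{1,0}(V'^\tau)$. We conclude as in (a).
\end{proof}

\subsection{A criterion for the generalized Bloch conjecture}

\begin{thm}\label{thm:crit}
Let $A$ be an abelian variety whose simple factors of type IV are nearly balanced. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $W_X$ is algebraic for each simple factor $X$ of $A$ of type III or IV;
\item $A\times B$ has property {\rm(B)} for each CM abelian variety $B$, including $B=0$.
\end{enumerate}
If they hold, the Lefschetz sub-representations of $\HH^*(A,\Q)$ satisfy the strong generalized Hodge conjecture.
\end{thm}

\begin{proof}
Assume (i). A simple CM abelian variety has $m=1$, so it is nearly balanced and its Weil classes are divisor classes. Thus (i) also holds for $A\times B$, and we may take $B=0$.

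Let $H\subseteq\HH^*(A,\Q)$ be a graded $L(A)$-sub-representation. By (F4), it is the cohomology of a summand $M$ of $\h(A)$, and $M_{\Qb}$ is a sum of motives with irreducible cohomology. Again by (F4), such a motive is determined by its representation up to a Tate twist. An irreducible representation of $L(A)_{\Qb}$ is a tensor product of irreducible representations of the classical factors. By Lemma~\ref{lem:weyl}, $M_{\Qb}$ is therefore a sum of Tate twists of motives
\begin{equation}\label{eq:form}
\bigotimes_iW_i\ \otimes\ \bigotimes_i(\det V_i)^{\otimes c_i}.
\end{equation}
Here the $W_i$ are uniform, and $c_i=0$ for the factors of type I and II. The second product has rank one and is of CM type by Lemma~\ref{lem:det}. So \eqref{eq:form} is sharp by Lemma~\ref{lem:sharp}.

For $\gamma\in\R^*(A\times A')$, the space $\gamma^*\HH^*(A',\Q)$ is stable under $L(A\times A')$, hence under its quotient $L(A)$. By (F4), every graded sub-representation has this form. Proposition~\ref{prop:bloch} now gives (ii) and the last assertion.

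Assume (ii), and let $X$ be a simple factor of type III or IV. Graphs of homomorphisms lie in $\R^*$, and $\R^*$ is stable under composition by (F3) and (F4). So property (B) passes to isogeny factors, and $X\times X'$ has it. Choose an idempotent $\gamma$ in $\R^*((X\times X')^2)$ such that $\gamma^*$ projects onto $W_X$. Then $\gamma_*\CH_r(X\times X')=0$ for $r<\lceil m/2\rceil$. By the Bloch--Srinivas argument (\cite{bs}; see the introduction of \cite{vial}), $W_X$ is supported in codimension $\lceil m/2\rceil$. As it lies in degree $2\lceil m/2\rceil$, it is algebraic.
\end{proof}

\begin{rmk}\label{rmk:III}
Lemma~3.8 of \cite{vial} asserts that each non-zero traceless Schur module for $\mathrm O_{2p}$ in $V^{\otimes k}$ has a non-zero $(k,0)$-part. This fails for partitions with more than $p$ rows; for instance, $\det V$ has type $(p,p)$. Accordingly, the inclusion of \cite[Thm.~3.7]{vial} fails for $H=W_X$ when $X$ has type III. Indeed $L(X)$ has no invariant vector in $W_X$, so that $W_X$ consists of exceptional classes \cite{murty}. The proof above shows that property (B) for such an $X$ is equivalent to the algebraicity of $W_X$, which is not known in general.

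A weaker statement holds for every $A$ without factors of type IV. Let $\delta$ be half the sum of the dimensions of its non-isogenous simple factors of type III. With $c_i\in\{0,1\}$, the motive \eqref{eq:form} is effective and has $\nu\leq\delta$. Hence the conclusion of (B) holds for $r<n-\delta$.
\end{rmk}

\subsection{Determinants of Prym motives}
Let a finite group $G$ act faithfully on a connected smooth projective curve $\widetilde C$. For a representation $\rho$ of $G$ over $\Qb$, put $V_\rho=(\h^1(\widetilde C)\otimes\rho)^G$.

\begin{thm}\label{thm:prym}
The motive $\det V_\rho$ is of CM type. If $G$ acts freely, it is a Tate motive.
\end{thm}

\begin{proof}
The assignment $\rho\mapsto\det V_\rho$ turns sums into tensor products, and $V_\rho$ is unchanged by induction. By Brauer's theorem, we may assume that $\rho$ has dimension one. After dividing $\widetilde C$ by its kernel, we may assume that $G$ is cyclic and $\rho$ is faithful. Let $g$ be the genus of $C=\widetilde C/G$. If $G$ is trivial, then $\det V_\rho=\one(-g)$, so we assume that it is not.

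Let $\Sigma\subset C$ be the branch locus, let $b=|\Sigma|$, and let $U=C\setminus\Sigma$. Note that $b\neq1$. The character $\rho$ defines a local system $\LL$ on $U$, with non-trivial monodromy at each point of $\Sigma$. We have $\HH^*_c(U,\LL)=\HH(V_\rho)$, in degree one and of dimension $N=2g-2+b$. We may assume $N>0$.

Let $T$ be the quotient of $\widetilde C^N$ by $\ker(G^N\to G)\rtimes\mathfrak S_N$. It is finite over the symmetric power $C^{(N)}$, and is a $G$-torsor over $U^{(N)}$. Let $\LL^{(N)}$ be the local system that $\rho$ defines on $U^{(N)}$. By the K\"unneth formula,
\[
\HH_c^N(U^{(N)},\LL^{(N)})=\HH(\det V_\rho)\subseteq\HH^N(T,\Qb)\subseteq\HH^N(\widetilde C^N,\Qb).
\]
Put $P=|K_C+\Sigma|\subseteq C^{(N)}$ and $P^\circ=P\cap U^{(N)}$.

\smallskip\noindent\emph{Step 1. Restriction to $P^\circ$ is injective on $\HH_c^N(U^{(N)},\LL^{(N)})$.}
Consider $u:U^{(N)}\to\Pic^N(C)$.

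Suppose $b>0$. If $D$ has degree $N$ and $D\not\sim K_C+\Sigma$, then $\HH^1(\mathcal O(D-\Sigma))=0$. Hence the $b$ hyperplanes of $|D|$ defined by the points of $\Sigma$ are independent, and $u^{-1}(D)\cong\mathbb A^{g-1}\times\mathbb G_m^{b-1}$. The monodromy of $\LL^{(N)}$ around each hyperplane is that of $\LL$ at the corresponding point. It is non-trivial, so this fiber has no twisted cohomology with compact supports. Thus $Ru_!\LL^{(N)}$ is supported at $K_C+\Sigma$, which proves the claim.

Suppose $b=0$. Then $\LL^{(N)}$ is the pull-back of a non-trivial rank one local system on $\Pic^N(C)$, and the latter has no cohomology. The fibers of $u$ are copies of $\PP^{g-2}$, except for $P\cong\PP^{g-1}$. Hence $R^iu_*\Qb$ is constant for $i<N$, and $R^Nu_*\Qb$ is supported at $K_C$. The Leray spectral sequence proves the claim.

\smallskip\noindent\emph{Step 2. A cover of $P$ whose motive is of CM type.}
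If $b=0$, put $F=P$. If $b>0$, the residues map $\HH^0(K_C+\Sigma)$ onto $\{(r_x)\in\C^\Sigma:\sum r_x=0\}$, with kernel $\HH^0(K_C)$. Resolving this linear projection of $P$ gives a $\PP^g$-bundle over $\PP^{b-2}$. Let $F$ be its pull-back, under $r_x=y_x^{|G|}$, to the Fermat variety $\sum y_x^{|G|}=0$. Then $F$ is smooth and projective. Its motive is of CM type, by the inductive structure of Fermat varieties \cite{sk}.

The preimage $F^\circ$ of $P^\circ$ is finite \'etale over $P^\circ$, and the $G$-torsor is trivial on it. This is clear for $b=0$. For $b>0$, the variety $P^\circ$ is an affine bundle over the complement of the hyperplanes $r_x=0$, and the Fermat cover trivializes every abelian cover of that complement of exponent dividing $|G|$. We obtain a lift $F^\circ\to T$. It extends to a morphism $\varphi:F\to T$, because $F$ is normal and $T\to C^{(N)}$ is finite.

\smallskip\noindent\emph{Step 3. Conclusion.}
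The morphism $\varphi^*:\det V_\rho\to\h(F)_{\Qb}$ induces the composite
\[
\HH_c^N(U^{(N)},\LL^{(N)})\to\HH_c^N(P^\circ,\LL^{(N)})\to\HH_c^N(F^\circ,\Qb)\to\HH^N(F,\Qb).
\]
The first two maps are injective. The source is pure of weight $N$, while the kernel of the last map has weights $<N$. So the composite is injective, and $\det V_\rho$ is a summand of $\h(F)_{\Qb}$ by (F1) and (F2). If the original action is free, all the cyclic covers met in the reduction are \'etale, and each $F$ is a projective space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We check condition (i) of Theorem~\ref{thm:crit}. It is empty in case (a), and in case (b) the space $W_X$ consists of divisor classes.

In case (c), the $V_\sigma$ are the images of primitive idempotents of $\End^0(e\Jac(\widetilde C))\otimes\Qb=\Qb[G]e$. Each is therefore isomorphic to some $V_\rho$. We apply Theorem~\ref{thm:prym} and Lemma~\ref{lem:det}.

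In case (d), $W_X$ is the space of Weil classes of $X\times X'$, which is a fourfold or a sixfold of Weil type for the imaginary quadratic field $E$. Markman \cite[Thm.~1.5.1, Cor.~1.6.1]{markman} proved that Weil classes are algebraic on all such fourfolds, and on all such sixfolds whose Hermitian form has discriminant $-1$ modulo norms. In the sixfold case $X'$ is an elliptic curve. Rescaling its polarization multiplies the discriminant, which is negative, by an arbitrary positive rational number. So we can make it equal to $-1$.
\end{proof}

\section{Arbitrary and generically defined correspondences}

\subsection{A maximal subgroup of the symplectic group}
The following lemma is a case of Dynkin's classification of maximal subgroups. We give a direct proof.

\begin{lem}\label{lem:max}
Let $s\equiv5\pmod8$, and let $S$ be the spin representation of $\Spin_s$ over $\Qb$, which is symplectic. An algebraic subgroup of $\Sp(S)$ containing $\Spin_s$ is equal to $\Spin_s$ or to $\Sp(S)$.
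\end{lem}

\begin{proof}
Identify $\End(S)$ with the even Clifford algebra, with its basis $(e_I)$ indexed by the even subsets of $\{1,\dots,s\}$. Let $\Lambda^k$ be the span of the $e_I$ with $|I|=k$. The adjoint involution of $\End(S)$ is the reversal, since both act as $-1$ on $\Lambda^2=\mathfrak{so}_s$, which generates the algebra. Therefore
\[
\mathfrak{sp}(S)=\Lambda^2\oplus\Lambda^6\oplus\dots\oplus\Lambda^{s-3}.
\]
The summands are irreducible and pairwise non-isomorphic under $\mathfrak{so}_s$. A Lie sub-algebra $\mathfrak g$ containing $\mathfrak{so}_s$ is thus a sum of some of them.

If $|I\cap J|$ is odd, then $[e_I,e_J]=\pm2e_{I\triangle J}$. Suppose that $\mathfrak g$ contains $\Lambda^k$ with $k\geq6$. Since $k+3\leq s$, there are $I,J$ of size $k$ with $|I\cap J|=k-3$, and so $\Lambda^6\subseteq\mathfrak g$. If $\Lambda^j\subseteq\mathfrak g$ and $j\leq s-7$, then sets of sizes $j$ and $6$ with one common element give $\Lambda^{j+4}\subseteq\mathfrak g$. Hence $\mathfrak g=\mathfrak{sp}(S)$.

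Finally, $\Spin_s$ is its own normalizer in $\Sp(S)$. Indeed its automorphisms are inner, and it contains its centralizer $\{\pm1\}$.
\end{proof}

\subsection{The generalized Bloch conjecture}

\begin{thm}\label{thm:spin}
Let $A$ satisfy the hypothesis of Theorem~\ref{T3}. Then every summand of $\h(A)_{\Qb}$ is a sum of sharp motives. Consequently Proposition~\ref{prop:bloch} applies to every $\gamma$ with $\gamma^*\HH^*(A',\Q)\subseteq\NH^n\HH^*(A,\Q)$, and Conjecture~\ref{conj} holds for $A$.
\end{thm}

The hypothesis passes from $A$ to its powers, so these are covered as well.

\begin{proof}
Let $\mathsf G\subseteq\GL(\HH^1(A,\Q))$ be the group fixing all algebraic classes on all powers of $A$. It contains $\Hdg(A)$. By (F1) it is reductive, and its invariants on the powers of $A$ are exactly the algebraic classes. The simple summands of $\h(A)_{\Qb}$ are thus determined, up to Tate twist, by irreducible representations of $\mathsf G_{\Qb}$. It suffices to realize each of these by a uniform motive.

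\smallskip\noindent\emph{Step 1. The group $\mathsf G$.}
The commutant of $\Hdg(A)$ is $\End^0(A)$. Hence the distinct irreducible constituents of $\HH^1(A,\Qb)$ under $\Hdg(A)$ come from summands $V_1,\dots,V_a$ of $\h^1(A)_{\Qb}$. Each carries an invariant alternating form, which is algebraic by the Lefschetz $(1,1)$-theorem. So $\mathsf G_{\Qb}\subseteq\prod_i\Sp(\HH(V_i))$.

Let $\mathsf H_i\subseteq\mathsf G_i$ be the projections of $\Hdg(A)_{\Qb}$ and $\mathsf G_{\Qb}$ to the $i$-th factor. A simple Lie algebra has at most one representation of the two kinds allowed; note that the spin representation of $\mathfrak{so}_5$ is the standard representation of $\mathfrak{sp}_4$. Distinct $V_i$ therefore correspond to distinct simple factors of the Hodge group, and $\Hdg(A)_{\Qb}=\prod_i\mathsf H_i$.

By Lemma~\ref{lem:max}, $\mathsf G_i$ is either the full symplectic group or $\Spin_s$. In particular it is connected and almost simple. The intersection of $\mathsf G_{\Qb}$ with the $i$-th factor is normal in $\mathsf G_i$ and contains $\mathsf H_i$, so it equals $\mathsf G_i$. Hence $\mathsf G_{\Qb}=\prod_i\mathsf G_i$.

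\smallskip\noindent\emph{Step 2. Uniform models.}
By Lemma~\ref{lem:sharp}(a), we may treat one factor at a time. Symplectic factors are covered by Lemma~\ref{lem:weyl}. Suppose that $\mathsf G_i=\Spin_s$ with $s=2l+1$, and put $S=\HH(V_i)$. The fundamental representations are $S$, of highest weight $(\frac12,\dots,\frac12)$, and the exterior powers of the vector representation of highest weights $(1,\dots,1,0,\dots,0)$. The latter all occur in $S\otimes S$. Taking Cartan products, we see that the irreducible representation of highest weight $(\lambda_1,\dots,\lambda_l)$ is the cohomology of a summand $W$ of $V_i^{\otimes k}$ with $k=2\lambda_1$.

Since $\mathsf G$ is defined over $\Q$, the cohomology of $W^\tau\subseteq(V_i^\tau)^{\otimes k}$ is irreducible of the same highest weight under the conjugate factor of $\mathsf G_{\Qb}$. The operator acting by $p-q$ on $\HH^{p,q}$ lies in the Lie algebra of $\mathsf G_\C$. Choose a maximal torus and a Borel subgroup for which its component in that factor is $(x_1,\dots,x_l)$ with $x_1\geq\dots\geq x_l\geq0$. Its eigenvalues $\frac12(\pm x_1\pm\dots\pm x_l)$ on $\HH(V_i^\tau)$ are all $\pm1$, which forces $(x_1,\dots,x_l)=(2,0,\dots,0)$.

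A highest weight vector of $\HH(W^\tau)\otimes\C$ thus has $p-q=2\lambda_1=k$. In other words, it has type $(k,0)$. So $W$ is effective with $q(W^\tau)=0$ for all $\tau$, and it is uniform.
\end{proof}

\begin{cor}\label{cor:gen}
Let $\mathcal A\to\mathcal B$ be an abelian scheme of relative dimension $g$ over a smooth connected variety, whose very general fiber satisfies the hypothesis of Theorem~\ref{T3}. Let $\gamma\in\CH^g(\mathcal A\times_{\mathcal B}\mathcal A)$. Suppose that $\gamma_b^*\HH^*(\mathcal A_b,\Q)\subseteq\NH^n\HH^*(\mathcal A_b,\Q)$ for one $b$. Then $(\gamma_b)_*$ is nilpotent on $\CH_r(\mathcal A_b)$ for all $b$ and all $r<n$.
\end{cor}

\begin{proof}
The images of the $\gamma_b^*$ form a variation of Hodge structure, so the assumption holds for every $b$. Theorem~\ref{thm:spin} gives a decomposition \eqref{eq:dec} on the very general fiber, hence on the geometric generic fiber. Specialization preserves both the dimension of $Z$ and the homological triviality of $\epsilon$. So \eqref{eq:dec} holds on every fiber.
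\end{proof}

For example, let $T$ be a polarized Hodge structure of K3 type and rank $s\equiv5\pmod8$ whose endomorphism algebra is $\Q$. Its Hodge group is $\mathrm{SO}(T)$ \cite{zarhin}. The first cohomology of its Kuga--Satake variety is the even Clifford algebra of $T$, which over $\C$ is a sum of spin representations. Hence Theorem~\ref{thm:spin} applies to this variety, and Corollary~\ref{cor:gen} applies to the fiber powers of the Kuga--Satake family.

\section{Applications}

\subsection{Jacobians of \'etale covers, and zero-cycles}\label{s:zero}

\begin{cor}
Let $G$ be any finite group, and let $d$ be the largest degree of its irreducible characters. Let $\widetilde C\to C$ be a very general connected \'etale $G$-cover, with $C$ of genus $h\geq2d+2$. Then every product of powers of $\Jac(\widetilde C)$ with simple abelian varieties of type I, of type II or of CM type has property {\rm(B)}.
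\end{cor}

\begin{proof}
Under these assumptions, Landesman, Litt and Sawin \cite{lls} proved that $\End^0(\Jac(\widetilde C))=\Q[G]$. Every simple factor of $\Jac(\widetilde C)$ is therefore a Galois Prym variety. For $\rho$ irreducible and non-trivial, both Hodge numbers of $V_\rho$ equal $(h-1)\dim\rho$ by Riemann--Roch. So Theorem~\ref{T1} applies.
\end{proof}

Every imaginary quadratic field $K$ occurs in this way. Embed $K$ in $\Q(\zeta_f)$, put $\Gamma=\operatorname{Gal}(\Q(\zeta_f)/K)$, and take $G=\Z/f\rtimes\Gamma$. The representation induced from a faithful character of $\Z/f$ is irreducible, with character field $K$. It has Schur index one, because its $\Gamma$-invariants form a line. Letting $h$ grow, we obtain Galois Prym varieties of Weil type and of unbounded dimension with endomorphism algebra $K$.

\begin{cor}
Let $X$ be a Galois Prym variety whose endomorphism algebra is an imaginary quadratic field $K$, acting with multiplicities $(p,p)$. Fix $\sigma:K\to\Qb$, and let $a_0,\dots,a_p\in\CH_0(X)\otimes\Qb$ satisfy $x_*a_i=\sigma(x)a_i$ for all $x\in\End(X)$. Then the Pontryagin product $a_0*\dots*a_p$ is zero.
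\end{cor}

For comparison, Bloch's general vanishing theorem \cite{bloch} requires $2p+1$ factors.

\begin{proof}
Choose $x\in\End(X)$ such that $\sigma(x)/\bar\sigma(x)$ is not a root of unity. Then $x^*$ acts on the spaces $\bigwedge^i\HH(V_\sigma)\otimes\bigwedge^j\HH(V_{\bar\sigma})$ by pairwise distinct scalars. Hence some rational polynomial $\gamma$ in the graph of $x$ projects onto $\bigwedge^{p+1}\HH(V_\sigma)\oplus\bigwedge^{p+1}\HH(V_{\bar\sigma})$. This space contains no holomorphic form, so $\gamma_*\CH_0(X)=0$ by Theorem~\ref{T1}. On the other hand, $x_*$ multiplies $a_0*\dots*a_p$ by $\sigma(x)^{p+1}$, so $\gamma_*$ fixes this cycle.
\end{proof}

\subsection{Finite-dimensionality and the Hodge conjecture}\label{s:kimura}
In this paragraph, motives have rational coefficients, and $\Sym^N$ and $\bigwedge^N$ have their categorical meaning. A motive is \emph{even} if some $\bigwedge^N$ of it vanishes, and \emph{odd} if some $\Sym^N$ of it vanishes. The conjecture of Kimura and O'Sullivan states that each $\h(Y)$ is the sum of an even motive $\h^+(Y)$ and an odd motive. The cohomology of $\h^+(Y)$ is then $\HH^{\mathrm{even}}(Y,\Q)$ \cite{kimura}.

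We need two symmetric monoidal triangulated functors. The first is Ayoub's nearby motive functor $\Psi$ at $t=0$, from geometric motives over $\C(t)$ to geometric motives over $\C$ \cite[\S3.5]{ayoub}. It sends a constant motive to itself, and in the Grothendieck group it is computed by the motivic nearby fiber \cite{ais}. For a projective semistable family $\mathcal Y$ whose special fiber has two smooth components $Y_1$ and $Y_2$, this reads
\begin{equation}\label{eq:nearby}
[\Psi\h(\mathcal Y_\eta)]=[\h(Y_1)]+[\h(Y_2)]-[\h(Y_1\cap Y_2)]-[\h(Y_1\cap Y_2)(-1)].
\end{equation}
The second is the weight complex functor, from geometric motives to bounded complexes of Chow motives up to homotopy. It is the identity on Chow motives \cite{bondarko,aoki}.

\begin{prop}\label{prop:even}
Assume that all Chow motives over $\C$ are finite-dimensional. Let $f:Y\to C$ be a smooth projective morphism to a connected smooth projective curve. Suppose that its fibers have motives of abelian type and have no odd cohomology. Then $\h^+(Y)$ is of abelian type.
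\end{prop}

\begin{proof}
Choose a very ample line bundle $\mathcal M$ on $C$, a section $v$ of $\mathcal M$ with reduced divisor $D$, and a section $w$ of $\mathcal M^{\otimes2}$ with no zero on $D$. The equation $y^2=v^2-tw$ defines a family $\mathcal C$ of double covers of $C$. It is semistable at $t=0$, where the fiber consists of two copies of $C$ glued along $D$. Its generic fiber is smooth and is ramified over $C$. Put $\mathcal Y=Y\times_C\mathcal C$ and $Y_D=f^{-1}(D)$.

Let $K$ be the anti-invariant part of $\h(\mathcal Y_\eta)$; the invariant part is the constant motive $\h(Y)$. By \eqref{eq:nearby},
\begin{equation}\label{eq:K}
[\Psi K]=[\h(Y)]-[\h(Y_D)]-[\h(Y_D)(-1)].
\end{equation}

The cohomology of $K$ is that of $C$ with coefficients in the sheaves $R^{2j}f_*\Q$, twisted by the sign character of the double cover. The twisted sheaves have monodromy $-1$ at a branch point, so they have only an $\HH^1$. Thus $K$ has only odd cohomology. Since the algebraic closure of $\C(t)$ is isomorphic to $\C$, the assumption shows that $\Sym^NK$ vanishes over that closure for some $N$. It then vanishes over $\C(t)$.

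Apply $\Psi$, then the weight complex functor, and pass to numerical motives. These form a semisimple category \cite{jannsen}, so the resulting complex is $\bigoplus_iM_i[-i]$ for some numerical motives $M_i$. Its $N$-th symmetric power vanishes, and hence so does that of each $M_i[-i]$. Therefore $M_i$ is odd for $i$ even, and even for $i$ odd.

The class \eqref{eq:K} equals $\sum_i(-1)^i[M_i]$ in the Grothendieck group of numerical motives. That group is free on the simple objects, each of which is even or odd, and not both. Comparing the even terms gives
\[
[\h^+(Y)]+\sum_{i\text{ odd}}[M_i]=[\h(Y_D)]+[\h(Y_D)(-1)].
\]
So $\h^+(Y)$ is a summand of $\h(Y_D)\oplus\h(Y_D)(-1)$ modulo numerical equivalence. By (F2), it is one as a Chow motive.
\end{proof}

\begin{thm}\label{thm:kimura}
If all Chow motives over $\C$ are finite-dimensional, then all Hodge classes on abelian varieties are algebraic.
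\end{thm}

\begin{proof}
By Andr\'e \cite[\S6.3]{andre}, it suffices to prove the following. Let $\mathcal A\to C$ be an abelian scheme over a connected smooth projective curve, and let $\xi$ be a global section of the local system $\HH^{2j}(\mathcal A_x,\Q)$. If $\xi_x$ is algebraic for one $x\in C$, then it is algebraic for all.

Let $Y\to C$ be the quotient by $-1$ of the blow-up of $\mathcal A$ along its $2$-torsion. This morphism is smooth and projective. The motive of $Y_x$ is the sum of $\h^+(\mathcal A_x)$ and Tate motives, compatibly with monodromy. So we may regard $\xi$ as a family of classes on the $Y_x$, and Proposition~\ref{prop:even} applies to $Y$.

Let $\xi_x$ be algebraic. The restriction $r:\h^+(Y)\to\h(Y_x)$ is a morphism between motives of abelian type. By (F1), there is a morphism $r'$ in the other direction such that $rr'r=r$ in cohomology. By the theorem of the fixed part, $\xi_x$ lies in the image of $r$. Hence $r'(\xi_x)$ is an algebraic class on $Y$ that restricts to $\xi_x$. Its restrictions to the fibers form a flat section, which must be $\xi$.
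\end{proof}

Together with Theorem~\ref{thm:crit}, this proves Theorem~\ref{T4}.

\begin{thebibliography}{99}

\bibitem{abd97} S. Abdulali, \emph{Abelian varieties and the general Hodge conjecture}, Compositio Math. 109 (1997).

\bibitem{abd05} S. Abdulali, \emph{Hodge structures of CM-type}, J. Ramanujan Math. Soc. 20 (2005); arXiv:math/0601052.

\bibitem{abd12} S. Abdulali, \emph{Tate twists of Hodge structures arising from abelian varieties of type IV}, J. Pure Appl. Algebra 216 (2012); arXiv:1203.4857.

\bibitem{andre} Y. Andr\'e, \emph{Pour une th\'eorie inconditionnelle des motifs}, Publ. Math. IH\'ES 83 (1996).

\bibitem{aoki} K. Aoki, \emph{The weight complex functor is symmetric monoidal}, Adv. Math. 368 (2020).

\bibitem{ayoub} J. Ayoub, \emph{Les six op\'erations de Grothendieck et le formalisme des cycles \'evanescents dans le monde motivique (II)}, Ast\'erisque 315 (2007).

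\bibitem{ais} J. Ayoub, F. Ivorra and J. Sebag, \emph{Motives of rigid analytic tubes and nearby motivic sheaves}, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017).

\bibitem{bloch} S. Bloch, \emph{Some elementary theorems about algebraic cycles on Abelian varieties}, Invent. Math. 37 (1976).

\bibitem{bs} S. Bloch and V. Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. 105 (1983).

\bibitem{bondarko} M. Bondarko, \emph{Weight structures vs.\ $t$-structures; weight filtrations, spectral sequences, and complexes}, J. K-Theory 6 (2010).

\bibitem{deligne} P. Deligne, \emph{Les constantes des \'equations fonctionnelles des fonctions $L$}, in Lecture Notes in Math. 349, Springer, 1973.

\bibitem{fh} W. Fulton and J. Harris, \emph{Representation theory}, Springer, 1991.

\bibitem{gv} B. van Geemen and A. Verra, \emph{Quaternionic Pryms and Hodge classes}, Topology 42 (2003).

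\bibitem{hazama} F. Hazama, \emph{The generalized Hodge conjecture for stably nondegenerate abelian varieties}, Compositio Math. 93 (1994).

\bibitem{jannsen} U. Jannsen, \emph{Motives, numerical equivalence, and semi-simplicity}, Invent. Math. 107 (1992).

\bibitem{kimura} S.-I. Kimura, \emph{Chow groups are finite dimensional, in some sense}, Math. Ann. 331 (2005).

\bibitem{koike} K. Koike, \emph{On the decomposition of tensor products of the representations of the classical groups}, Adv. Math. 74 (1989).

\bibitem{lls} A. Landesman, D. Litt and W. Sawin, \emph{Big monodromy for higher Prym representations}, arXiv:2401.13906.

\bibitem{lieberman} D. Lieberman, \emph{Numerical and homological equivalence of algebraic cycles on Hodge manifolds}, Amer. J. Math. 90 (1968).

\bibitem{markman} E. Markman, \emph{Cycles on abelian $2n$-folds of Weil type from secant sheaves on abelian $n$-folds}, arXiv:2502.03415; see also the survey arXiv:2509.23403.

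\bibitem{milne99} J. S. Milne, \emph{Lefschetz classes on abelian varieties}, Duke Math. J. 96 (1999).

\bibitem{milne26} J. S. Milne, \emph{On the Hodge, Tate, and standard conjectures for abelian varieties}, arXiv:2612.32557.

\bibitem{murty} V. K. Murty, \emph{Exceptional Hodge classes on certain abelian varieties}, Math. Ann. 268 (1984).

\bibitem{oai1} OpenAI, \emph{The rational Hodge conjecture for CM abelian varieties}, preprint, 2026, github.com/openai/math.

\bibitem{oai2} OpenAI, \emph{Abelian covers, Gale correspondences, and the Hodge conjecture for powers}, preprint, 2026, github.com/openai/math.

\bibitem{os} P. O'Sullivan, \emph{Algebraic cycles on an abelian variety}, J. Reine Angew. Math. 654 (2011).

\bibitem{pz} D. Patel and Y. Zhang, \emph{Algebraicity of Hodge classes on some generalized Prym varieties}, arXiv:2506.13729.

\bibitem{schoen} C. Schoen, \emph{Hodge classes on self-products of a variety with an automorphism}, Compositio Math. 65 (1988).

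\bibitem{sk} T. Shioda and T. Katsura, \emph{On Fermat varieties}, T\^ohoku Math. J. 31 (1979).

\bibitem{vial} C. Vial, \emph{Generic cycles, Lefschetz representations, and the generalized Hodge and Bloch conjectures for abelian varieties}, arXiv:1803.00857. Statement numbers refer to the arXiv version.

\bibitem{zarhin} Yu. G. Zarhin, \emph{Hodge groups of K3 surfaces}, J. Reine Angew. Math. 341 (1983).

\end{thebibliography}

\end{document}
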